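# A short proof of the structure theorem for Gauss–Markov families on Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys, Peszat and Zabczyk identified time-homogeneous Gauss–Markov families on a Hilbert space as Ornstein–Uhlenbeck processes with singular coefficients. We give a short proof of their structure theorem, with explicit formulas for the coefficients. Three independent copies of a Gaussian vector show that the mean is affine. One average over a unit time interval then gives both the drift and the diffusion. One clause of the original statement, selfadjointness of the diffusion operator, is false in general. We determine exactly when it holds, and prove all the other clauses in every case.

## 1. Setting and result

Let $H$ be a real separable Hilbert space. Let $(Z,(\mathcal F_t),(\mathbb P^x)_{x\in H})$ be a time-homogeneous Markov family with transition kernels
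$$\mu(t,x)=\mathcal N(m(t,x),Q(t,x)),\qquad \mu(0,x)=\delta_x.$$
It is *Gauss–Markov* if $Z$ is a Gaussian process under each $\mathbb P^x$. The introduction of [GPZ] mentions only Gaussian kernels, but the proof there rests on joint Gaussianity: its Lemma 3.2 applies the Gaussian conditioning theorem to $(Z(s),Z(t))$. We return to this distinction in Section 6.

Throughout we assume Hypothesis 2.1 of [GPZ]:

- **(H1)** $\langle m(t,x),h\rangle$ and $\langle Q(t,x)h,k\rangle$ are continuous in $t\ge0$, for all $x,h,k$.
- **(H2)** They are continuous in $x$, for all $t,h,k$.
- **(H3)** $Q(t,x)$ has dense range for all $t>0$ and $x$. Equivalently, $\mu(t,x)$ has full support.

For a $C_0$-semigroup $(L_t)$ with generator $A$, write
$$T_t=L_t^*,\qquad D=\operatorname{dom}A^*.$$
Fix $\lambda>0$ in the resolvent set of $A$. Let $V$ be the completion of $H$ for the norm $|(\lambda-A)^{-1}x|$. Let $L_V(t)$ and $A_V:H\to V$ be the usual extensions.

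**Theorem 1.** *For every Gauss–Markov family satisfying (H1)–(H3) there are a $C_0$-semigroup $(L_t)$, a vector $b_H\in H$ and a linear operator $C$ in $H$ with the following properties.*

1. *$D\subset\operatorname{dom}C$.*
2. *With $b_V=(\lambda-A_V)b_H$,*
$$m(t,x)=L_tx+\int_0^tL_V(s)b_V\,ds.$$
*For $h\in D$,*
$$\langle m(t,x),h\rangle=\langle L_tx,h\rangle+\int_0^t\langle L_sb_H,(\lambda-A^*)h\rangle\,ds.$$
3. *$Q(t,x)=Q_t$ does not depend on $x$. For $t>0$ we have $\operatorname{Im}T_t\subset\operatorname{dom}C$, and*
$$Q_t=\int_0^t(CT_s)^*(CT_s)\,ds,\qquad \int_0^t\|CT_s\|_{HS}^2\,ds=\operatorname{Tr}Q_t<\infty.$$
4. *For $s\le t$ and $x,h,k\in H$,*
$$\operatorname{Cov}^x\big(\langle Z(s),h\rangle,\langle Z(t),k\rangle\big)=\langle L_{t-s}Q_sh,k\rangle.$$
5. *The limit $q(h,k)=\lim_{t\downarrow0}t^{-1}\langle Q_th,k\rangle$ exists for $h,k\in D$. One can take $C=Q^{1/2}$, with $Q\ge0$ selfadjoint in $H$, if and only if the form $q$ is closable in $H$.*

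The main theorem of [GPZ], Theorem 2.2, consists of assertions 1–4 with $C=Q^{1/2}$. (Its "$b_V=A_Vb_H$" is a misprint; compare Lemma 3.5 there.) Section 3 shows that $q$ need not be closable, so the passage from $Q^{1/2}$ to $C$ is necessary. By assertion 5, Theorem 1 gives the original conclusion for every Gauss–Markov family for which that conclusion is true.

### Previous work

Itô [I] treated stationary centred processes. The only argument we know for the general theorem is that of [GPZ]. It uses Gaussian conditioning with unbounded pseudo-inverses, two exponential growth lemmas and Laplace transforms. It then works with a semigroup on a Banach space of nuclear operators $V'\to V$, and with the adjoint of its generator.

Assuming an affine mean and a state-independent covariance, Dawson, Li, Schmuland and Sun [DLSS, Theorem 2.1] had shown that $Q_t=\int_0^tU_s\,ds$, with $U_s$ nuclear and $U_{s+t}=L_tU_sL_t^*$. They prove absolute continuity of $Q_t$, differentiate its matrix entries almost everywhere, and modify the result on null sets. Dawson and Li [DL] construct the corresponding processes on a space of entrance paths.

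### What is new

Our proof uses none of this machinery. The scalar identity (1) below replaces the operator conditioning theorem. The scalar identity (4) handles the mean and the covariance together, and gives
$$b_V=m(1,0)-A_V\bar g,\qquad q(h,h)=\langle Q_1h,h\rangle-2\langle\bar Qh,A^*h\rangle,$$
where $\bar g$ and $\bar Q$ are the averages of $m(s,0)$ and $Q_s$ over $0\le s\le1$. The other contribution is the correction in assertion 5.

The averaging adapts the classical proof that continuous solutions of Cauchy's functional equation are differentiable. The extension of $C$ in Step 4 is modelled on Weiss's extension of an observation operator [W].

Apart from elementary probability and functional analysis, the proof uses two textbook facts.

- A weakly continuous semigroup of bounded operators is strongly continuous. On a Hilbert space its adjoint is a $C_0$-semigroup with generator $A^*$ [EN, §§I.5, II.2].
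- A densely defined, closable, nonnegative symmetric form is a restriction of $\langle Q^{1/2}\cdot,Q^{1/2}\cdot\rangle$ for some selfadjoint $Q\ge0$ [K, Theorem VI.2.23]. This is needed only for assertion 5.

Section 2 is the whole proof. The later sections are complements.

## 2. Proof of Theorem 1

### Step 1. The mean is affine and the covariance is constant

Fix $t$ and $h$, and put $f(x)=\langle m(t,x),h\rangle$ and $v(x)=\langle Q(t,x)h,h\rangle$. Under $\mathbb P^0$ let $X=Z(1)$, with law $\gamma$, and let $\eta=\langle Z(1+t),h\rangle$. By the Markov property,
$$f(X)=\mathbb E[\eta\mid X],\qquad v(X)=\operatorname{Var}(\eta\mid X).$$

Let $\hat\eta$ be the orthogonal projection of $\eta$ onto the $L^2$-closure of $\{\ell(X):\ell \text{ continuous and affine}\}$. The residual $\eta-\hat\eta$ is centred, jointly Gaussian with $X$ and uncorrelated with $X$. Hence it is independent of $X$. Therefore $f(X)=\hat\eta$, and $v(X)$ is almost surely constant. Since $v$ is continuous and $\gamma$ has full support, $v$ is constant. Thus $Q(t,x)=Q_t$.

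Passing to a subsequence, $f$ is a $\gamma$-a.e. limit of affine functions. If $X_1,X_2,X_3$ are independent with law $\gamma$, then $(2X_1+2X_2-X_3)/3$ also has law $\gamma$, because both the coefficients and their squares sum to $1$. Consequently
$$f\Big(\frac{2x+2y-z}{3}\Big)=\frac{2f(x)+2f(y)-f(z)}{3}\tag{1}$$
for $\gamma^{\otimes3}$-almost all $(x,y,z)$. By continuity and full support, (1) holds everywhere.

The left side is unchanged when $(x,y)$ is replaced by $(x+y,0)$. So $f(x)+f(y)=f(x+y)+f(0)$, and the continuous function $f-f(0)$ is linear. As $h$ was arbitrary,
$$m(t,x)=L_tx+g_t,\qquad g_t=m(t,0),$$
with $L_t$ linear. By (H2) and the closed graph theorem, $L_t$ is bounded.

### Step 2. The semigroup

Compute the mean and covariance of $Z(s+t)$ by conditioning on $Z(s)$:
$$L_{t+s}=L_tL_s,\qquad g_{t+s}=g_t+L_tg_s,\qquad Q_{t+s}=Q_t+L_tQ_sL_t^*.\tag{2}$$
We have $L_0=I$, and $(L_t)$ is weakly continuous by (H1). So it is a $C_0$-semigroup. Assertion 4 follows from
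$$\mathbb E^x[Z(t)-m(t,x)\mid Z(s)]=L_{t-s}\big(Z(s)-m(s,x)\big).$$

### Step 3. One average gives both coefficients

By (H1) and uniform boundedness, the weak integrals $\bar g=\int_0^1g_s\,ds$ and $\bar Q=\int_0^1Q_s\,ds$ define a vector and a bounded symmetric operator.

Let $u_t(h)$ denote either $\langle g_t,h\rangle$ or $\langle Q_th,h\rangle$. Correspondingly, let $\bar u(h)$ denote $\langle\bar g,h\rangle$ or $\langle\bar Qh,h\rangle$. In both cases (2) says
$$u_{t+s}(h)=u_t(h)+u_s(T_th).\tag{3}$$
Integrate over $s\in[0,1]$:
$$u_t(h)=\int_t^{t+1}u_s(h)\,ds-\bar u(T_th).\tag{4}$$

For $h\in D$ the right side is $C^1$ in $t$, since $\frac d{dt}T_th=A^*T_th=T_tA^*h$. By (3), the derivative of the integral is $u_1(T_th)$. As $u_0=0$, we obtain
$$\langle g_t,h\rangle=\int_0^t\beta(T_sh)\,ds,\qquad \langle Q_th,h\rangle=\int_0^tq(T_sh,T_sh)\,ds\qquad(h\in D),\tag{5}$$
with continuous integrands, where
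$$\beta(h)=\langle g_1,h\rangle-\langle\bar g,A^*h\rangle,$$
$$q(h,k)=\langle Q_1h,k\rangle-\langle\bar Qh,A^*k\rangle-\langle\bar Qk,A^*h\rangle.$$
By (5) and polarization, $q$ is the limit in assertion 5. In particular $q\ge0$.

Put $b_H=\bar g+(\lambda-A)^{-1}(g_1-\lambda\bar g)$. Then $\beta(h)=\langle b_H,(\lambda-A^*)h\rangle$, so (5) gives the second formula in assertion 2. Since $\int_0^tL_sb_H\,ds\in\operatorname{dom}A$ and $D$ is dense,
$$g_t=(\lambda-A)\int_0^tL_sb_H\,ds=\int_0^tL_V(s)b_V\,ds.$$
This proves assertion 2.

### Step 4. The operator $C$

The form $q$ is nonnegative, symmetric and bounded for the graph norm of $D$. Also, $\lambda-A^*:D\to H$ is an isomorphism. So $q(h,h)=|N^{1/2}(\lambda-A^*)h|^2$ for a bounded operator $N\ge0$. We may therefore fix a graph-continuous operator $C_0:D\to H$ with $|C_0h|^2=q(h,h)$. Any such operator will do.

Apply Gram–Schmidt in $H$ to a graph-dense sequence in $D$. This gives an orthonormal basis $(e_n)$ of $H$ whose span is graph-dense in $D$. Put $\rho(s)=\sum_n|C_0T_se_n|^2$. By (5),
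$$\int_0^t\rho(s)\,ds=\operatorname{Tr}Q_t<\infty.\tag{6}$$

If $\rho(s)<\infty$, Cauchy–Schwarz gives $|C_0T_sh|^2\le\rho(s)|h|^2$ on the span of the $e_n$, and hence on $D$. So $C_0T_s|_D$ extends to an operator $S_s$ on $H$ with $\|S_s\|_{HS}^2=\rho(s)$. By (6) there are arbitrarily small such $s$, and $C_0T_{s+r}=S_sT_r$ on $D$. Thus the Hilbert–Schmidt extension exists for every $s>0$, and
$$S_{s+r}=S_sT_r\qquad(s>0,\ r\ge0).\tag{7}$$

Define $Ck=\lim_{\varepsilon\downarrow0}S_\varepsilon k$ wherever the limit exists.

- If $k\in D$, then $S_\varepsilon k=C_0T_\varepsilon k\to C_0k$.
- If $k=T_th$ with $t>0$ and $h\in H$, then $S_\varepsilon k=S_tT_\varepsilon h\to S_th$.

So $C$ extends $C_0$, its domain contains $\operatorname{Im}T_t$, and $CT_t=S_t$. By (6) and (7), $\int_0^tS_s^*S_s\,ds$ is a bounded symmetric operator. By (5), its quadratic form agrees with that of $Q_t$ on the dense set $D$. This proves assertions 1 and 3.

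### Step 5. Selfadjointness

Suppose $q$ is closable. Take the associated $Q$ and use $C_0=Q^{1/2}|_D$ in Step 4. The operator $Q^{1/2}T_t$ is closed and agrees on $D$ with the bounded operator $S_t$. So it equals $S_t$ on all of $H$, and assertions 1–4 hold with $C=Q^{1/2}$.

Conversely, suppose they hold with $C=Q^{1/2}$. By the closed graph theorem, $Q^{1/2}$ is graph-continuous on $D$. Differentiating assertion 3 at $t=0$ gives $q(h,h)=|Q^{1/2}h|^2$ on $D$, so $q$ is closable. ∎

## 3. Selfadjointness can fail

Let $H=\ell^2$, let $B$ be a single real Brownian motion, and put
$$Z_n(t)=e^{-n^2t}x_n+\int_0^te^{-n^2(t-s)}\,dB_s,\qquad n\ge1.$$
The variances sum to at most $\sum_n1/(2n^2)$, so this is a Gauss–Markov family in $H$. It satisfies (H1) and (H2), and
$$\langle Q_th,h\rangle=\int_0^t\Big(\sum_nh_ne^{-n^2s}\Big)^2ds.$$
If this vanishes for some $t>0$, the series vanishes for all $s>0$ by analyticity. Its behaviour as $s\to\infty$ then gives $h_1=0$, $h_2=0$, and so on. Hence (H3) holds.

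For finitely supported $h$ we have $q(h,h)=(\sum_nh_n)^2$. Let $h^N$ have its first $N$ coordinates equal to $1/N$ and the others zero. Then
$$h^N\to0,\qquad q(h^N-h^M,h^N-h^M)=0,\qquad q(h^N,h^N)=1.$$
So $q$ is not closable, and no selfadjoint $Q$ satisfies [GPZ, Theorem 2.2] for this family. The gap is in Lemma 3.7 there, where a nonnegative form is taken to define a selfadjoint operator. The example is a diagonal analogue of the heat equation with point noise in [DLSS, Example 2.2].

## 4. The stochastic equation

The next statement is [GPZ, Theorem 2.3], with the same correction. Let $K$ be the closure of $C(D)$. Each $S_t$ takes values in $K$.

**Corollary 2.** *There is a standard cylindrical $(\mathcal F_t)$-Wiener process $W$ on $K$, the same for all $x$, such that for every $t\ge0$,*
$$Z(t)=L_tx+\int_0^tL_V(t-r)b_V\,dr+\int_0^t(CT_{t-r})^*\,dW_r\qquad\mathbb P^x\text{-a.s.}$$

When $C=Q^{1/2}$, the last integrand is the bounded extension of $L_{t-r}Q^{1/2}$. To get a Wiener process on $H$, adjoin an independent one on $K^\perp$. This does not change the integral.

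*Proof.* Put $Y_t=Z(t)-m(t,Z(0))$ and $F_{t,h}(r)=1_{[0,t)}(r)S_{t-r}h$. By assertions 3 and 4 and by (7),
$$\mathbb E^x\langle Y_s,h\rangle\langle Y_t,k\rangle=\langle F_{s,h},F_{t,k}\rangle_{L^2(\mathbb R_+;K)}.$$
So $F_{t,h}\mapsto\langle Y_t,h\rangle$ extends to a linear isometry $\mathcal I$ on the closed span of the $F_{t,h}$, with centred Gaussian values.

For $h\in D$, apply $S_\varepsilon$ to $T_uh-h=\int_0^uT_sA^*h\,ds$ and let $\varepsilon\downarrow0$. This gives $S_uh-Ch=\int_0^uS_sA^*h\,ds$, that is,
$$F_{t,h}-\int_0^tF_{s,A^*h}\,ds=1_{[0,t)}Ch.\tag{8}$$
Hence $\mathcal I$ is defined on all of $L^2(\mathbb R_+;K)$. Thus $W_t(k)=\mathcal I(1_{[0,t)}k)$ is a cylindrical Wiener process, and $\mathcal I$ is its Wiener integral. The identity $\langle Y_t,h\rangle=\mathcal I(F_{t,h})$ is the required formula.

By (8), $W_t(k)$ can be chosen as a measurable function of $(Y_s)_{s\le t}$. The law of $Y$ does not depend on $x$, so one choice serves for all $x$. Shifting (8) by $s$ shows that the increments of $W$ after time $s$ lie in the closed span of the variables
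$$\mathcal I(F_{s+u,h}-F_{s,T_uh})=\langle Z(s+u)-m(u,Z(s)),h\rangle.$$
By the Markov property, their joint conditional law given $\mathcal F_s$ is that of the variables $\langle Y_u,h\rangle$. So they are independent of $\mathcal F_s$. ∎

Differentiating $m(t+s,x)=L_sm(t,x)+g_s$ at $s=0$, tested against $h\in D$, gives $\frac d{dt}\langle m(t,x),h\rangle=\langle m(t,x),A^*h\rangle+\beta(h)$. Together with (8), this yields the weak form
$$\langle Z(t),h\rangle=\langle x,h\rangle+\int_0^t\big(\langle Z(s),A^*h\rangle+\beta(h)\big)\,ds+W_t(Ch).\tag{9}$$
Here we use a progressively measurable version of $Z$. It exists because $m(\cdot,x)$ is continuous by assertion 2, and $Y$ is mean-square continuous by (6) and continuity of translation in $L^2$.

## 5. The generator

Let $\mathcal C$ be the space of bounded, weakly sequentially continuous functions on $H$. Give it the *strict topology*: the finest locally convex topology that agrees, on uniformly bounded sets, with uniform convergence on balls. Let $P_t\phi(x)=\mathbb E^x\phi(Z(t))$.

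For a cylindrical function $\phi(x)=F(\langle x,h_1\rangle,\dots,\langle x,h_n\rangle)$, with $F\in C_b^\infty$ and $h_i\in D$, put
$$\mathcal L_0\phi(x)=\tfrac12\sum_{i,j}q(h_i,h_j)\,\partial_{ij}F+\langle x,A^*\nabla\phi(x)\rangle+\beta(\nabla\phi(x)).$$
Let $\mathcal E$ be the class of such $\phi$ for which $\langle x,A^*\nabla\phi(x)\rangle$ is bounded.

Theorem 2.4 of [GPZ] asserts strong continuity of $(P_t)$, this formula for the generator on $\mathcal E$, and that $\mathcal E$ is a core. The last claim also needs repair. For $\phi\in\mathcal E$, the gradients of $\phi$ span a finite-dimensional space $M$. Translating $x$ along $M^\perp$ leaves $\nabla\phi(x)$ unchanged, so boundedness forces $A^*M\subset M$. Take for $A$ multiplication by $-\xi$ on $L^2(0,1)$, with any injective trace-class $Q\ge0$. Then $\mathcal E$ contains only constants.

To obtain a core, let $\mathcal T$ be the algebra spanned by $\cos\langle\cdot,h\rangle$ and $\sin\langle\cdot,h\rangle$ for $h\in D$. Put $J_a\phi=a^{-1}\int_0^aP_s\phi\,ds$.

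**Corollary 3.** *The semigroup $(P_t)$ is strongly continuous on $\mathcal C$. Its generator $\mathcal L$ is defined on $\mathcal E$ and equals $\mathcal L_0$ there. The functions $J_a\tau$, with $a>0$ and $\tau\in\mathcal T$, span a core, and*
$$\mathcal LJ_a\tau=a^{-1}\int_0^a\mathcal L_0P_s\tau\,ds.$$

*Proof.* We have $P_t\phi(x)=\mathbb E^0\phi(m(t,x)+Y_t)$. If $t_n\to t$ and $x_n\rightharpoonup x$, then $m(t_n,x_n)\rightharpoonup m(t,x)$ and $Y_{t_n}\to Y_t$ in mean square. Dominated convergence along subsequences gives $P_{t_n}\phi(x_n)\to P_t\phi(x)$. Balls are weakly compact and metrizable, so $P_t$ preserves $\mathcal C$ and $t\mapsto P_t\phi$ is strictly continuous.

In particular $J_a\phi\to\phi$ as $a\downarrow0$. The identity $t^{-1}(P_t-I)J_a=a^{-1}J_t(P_a-I)$ then gives
$$\mathcal LJ_a\phi=a^{-1}(P_a\phi-\phi)\qquad(\phi\in\mathcal C).\tag{10}$$

For $\phi\in\mathcal E$, Itô's formula and (9) give $t^{-1}(P_t\phi-\phi)=J_t\mathcal L_0\phi$, which tends to $\mathcal L_0\phi$. For $\tau\in\mathcal T$, the Gaussian characteristic function and (5) give $P_s\tau\in\mathcal T$ and $\partial_sP_s\tau=\mathcal L_0P_s\tau$ pointwise. With (10), this proves the displayed formula.

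Let $\phi\in\operatorname{dom}\mathcal L$. By (10), $J_a\phi\to\phi$ in the graph topology, so it suffices to approximate $J_a\phi$. By Stone–Weierstrass there are $\tau_n\in\mathcal T$ converging to $\phi$ uniformly on balls. We make them uniformly bounded by composing each with a polynomial that approximates truncation at $\pm\|\phi\|_\infty$ on its range. By Chebyshev's inequality, $P_s\tau_n\to P_s\phi$ uniformly on balls and in $s\le a$. So $J_a\tau_n\to J_a\phi$ in the graph topology, again by (10). ∎

## 6. When Gaussian kernels alone suffice

We do not know whether Gaussian kernels and (H1)–(H3) always force $Z$ to be a Gaussian process, and [GPZ] does not prove this. The following partial result goes beyond their argument.

**Proposition 4.** *Assume only Gaussian kernels and (H1)–(H3). Then $Q(t,x)$ is independent of $x$. If, for some $u>0$, the set $m(u,H)$ lies in no closed affine hyperplane, then the family is Gauss–Markov.*

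The condition is automatic when $\dim H<\infty$: by (H1), the images of a fixed affine basis remain affinely independent for small $u$.

*Proof.* Fix $h$, and put $f_t(x)=\langle m(t,x),h\rangle$ and $v_t(x)=\langle Q(t,x)h,h\rangle$. For $s>0$ and real $\theta$, the Chapman–Kolmogorov equation gives
$$\int e^{\theta f_t+\theta^2v_t/2}\,d\mu(s,x)=e^{\theta f_{t+s}(x)+\theta^2v_{t+s}(x)/2}.$$
Restrict the integral to a small ball around $y$ and let $\theta\to\infty$. This gives $v_t(y)\le v_{t+s}(x)$. Letting $s\downarrow0$ shows that $v_t$ is constant. The identity now says that $f_t$ is Gaussian under $\mu(s,x)$, with variance $v_{t+s}-v_t$.

In particular, the image of $\mu(1,0)$ under $m(u,\cdot)$ is Gaussian. Its support is a closed affine subspace of the closure of $m(u,H)$. By (H2) and (H3), any closed hyperplane containing this support contains $m(u,H)$. Hence the support is $H$, and $m(u,H)$ is dense.

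Let $\gamma=\mathcal N(0,Q_u)$, $f=f_t$ and $\sigma^2=v_{t+u}-v_t$. For $a\in m(u,H)$, the law of $f(a+\cdot)$ under $\gamma$ has the form $\mathcal N(c(a),\sigma^2)$. Since $f$ is continuous, this holds for all $a\in H$, with $c$ continuous.

For $k=Q_ul$, the translates of $\gamma$ by $\pm k$ have densities $\exp(\pm\langle y,l\rangle-\langle k,l\rangle/2)$. So Cauchy–Schwarz gives
$$e^{-\langle k,l\rangle}\Big(\int e^{\theta f(a+y)}\gamma(dy)\Big)^2\le\int e^{\theta f(a+k+y)}\gamma(dy)\int e^{\theta f(a-k+y)}\gamma(dy).$$
That is, $\theta\,[2c(a)-c(a+k)-c(a-k)]\le\langle k,l\rangle$ for every real $\theta$. The bracket therefore vanishes. Such $k$ are dense and $c$ is continuous, so $c$ is affine.

Now $f-c\in L^2(\gamma)$ has integral zero against every translate of $\gamma$. It is thus orthogonal to all the functions $e^{\langle\cdot,l\rangle}$, whose span is dense in $L^2(\gamma)$. So $f=c$ almost everywhere, and by continuity everywhere.

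Thus $m(t,\cdot)$ is affine, and $Z(s+t)-m(t,Z(s))$ is Gaussian and independent of $\mathcal F_s$. By induction on the number of times, $Z$ is a Gaussian process. ∎
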